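\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\para}[1]{\par\vspace{.3cm}\noindent{\bf #1}}
\numberwithin{equation}{section}

\title{A short proof of the Krein representation\\ of the Gamma process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Donati-Martin and Yor found a diffusion on $\R_+$ whose inverse local time at $0$ is a Gamma process, and described its excursions. We derive their theorems directly from planar Brownian motion. The It\^o measure of the diffusion and the relevant mixture of Bessel bridges have the same semigroup and the same occupation measure, and this forces them to be equal. Neither an approximation by lower dimensions nor spectral theory is needed.
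\end{abstract}

\section{Introduction}
{\bf (1.a)} It\^o and McKean \cite{IMK} asked which subordinators are inverse local times of diffusions on $\R_+$. The answer of Knight \cite{K} and Kotani-Watanabe \cite{KW} rests on Krein's theory of strings, and does not give a formula for the diffusion. For the Gamma process, with L\'evy measure $e^{-\beta v}dv/v$, the diffusion was found by Donati-Martin and Yor \cite{DY}, who called it $BES(0,\beta\!\downarrow)$. They also gave its It\^o measure and the densities between its laws for different values of $\beta$. This note contains a simpler proof of all these statements (Theorems 2.1, 2.2 and Corollary 2.3 of \cite{DY}).

\para{(1.b)} We know of two earlier routes. The one in \cite{DY} starts from the Bessel processes of dimension $2-2\alpha$, whose inverse local times and It\^o measures are taken from Molchanov-Ostrovskii \cite{MO} and Biane-Yor \cite{BY}. It applies an Esscher transform and then lets $\alpha\to0$. The convergence of the It\^o measures is asserted there without details; the convergence of the associated stochastic differential equations was later proved by Chen \cite{C}.

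The other route goes through the analytic theory of linear diffusions. The Laplace exponent of the inverse local time is the reciprocal of the Green function at $(0,0)$, which can be computed from expansions of Bessel functions. This says nothing about the shape of the excursions. For that, one needs the general It\^o-McKean description of the excursion measure (see Salminen-Vallois-Yor \cite[Section 2.1]{SVY}, and also Yano \cite{Y}). That theorem is easy to specialize, but it contains the difficulty: it involves eigenfunction expansions, a double boundary limit of the killed transition density, and weak limits of bridges.

\para{(1.c)} Our argument takes no limit in $\alpha$, and no limit of densities or bridges at the boundary. Put
\begin{equation}\label{g}
p_t(x)=\frac1t\,e^{-x^2/2t},\qquad
g(x)=\int_0^\infty e^{-\beta t}p_t(x)\,dt=2K_0(\sqrt{2\beta}\,x).
\end{equation}
Up to a factor $2\pi$, $p_t$ is the planar heat kernel, and the L\'evy density of the Gamma process is $e^{-\beta v}p_v(0)$. Give this weight to the planar Brownian loops of length $v$ rooted at the origin. The total time that their modulus spends in $dx$ is then $xg(x)^2dx$. This is the speed measure of $BES(0,\beta\!\downarrow)$, hence also the time spent in $dx$ under its It\^o measure. An elementary uniqueness lemma shows that the two path measures are equal. The other results are read off from this equality.

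\para{(1.d)} The ingredients are classical, and only their use to shorten the proof is claimed here. The construction by scale and speed in {\bf (3.b)} is also the one used in \cite{DY}, and the conditioning at the end of {\bf (3.e)} follows \cite[subsection (3.1)]{DY}. The process killed at $0$, with formula \eqref{ac}, is due to Pitman-Yor \cite{PY}. That an entrance law is determined by its integral over time is well known in the theory of excessive measures \cite{G}. Fukushima-Tanaka \cite{FT} use this principle to construct one-point extensions of symmetric diffusions, and theirs is the closest method to ours. We prove each of these points below, in the form needed.

\para{(1.e)} Section 2 states the results and Section 3 proves them. In Section 4, the same proof is applied to the L\'evy measures $e^{-\beta v}v^{-1-\alpha}dv$, $0<\alpha<1$, which make up the rest of the family studied in \cite{DY}.

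\section{Notation and the Krein representation theorems}
{\bf (2.a)} Let $R$ be the coordinate process on $C(\R_+,\R_+)$, let $\cR_t=\sigma\{R_r;r\le t\}$, and let $T_0=\inf\{t>0;R_t=0\}$. For an excursion, $T_0$ is the lifetime. The letter $F$ always stands for a nonnegative $\cR_t$-measurable variable.

We write $P_x$ for the law of the Bessel process of dimension $2$, that is, of the modulus of a planar Brownian motion started at distance $x\ge0$ from the origin. Thus $T_0=\infty$, $P_x$-a.s., and
\begin{equation}\label{marg}
P_0(R_t\in dy)=p_t(y)\,y\,dy .
\end{equation}
Let $\Pi_x^v$ be the law of its bridge from $x$ to $0$ of length $v$, held at $0$ after time $v$. It is characterized by
\begin{equation}\label{bridge}
p_v(x)\,\Pi_x^v[F]=E_x[F\,p_{v-t}(R_t)],\qquad t<v
\end{equation}
(see \cite[XI.3]{RY}). In particular $T_0=v$, $\Pi_x^v$-a.s.

\para{(2.b)} The following three statements are due to Donati-Martin and Yor. We shorten their notation $P_x^{(0),\beta\downarrow}$ to $P_x^\beta$.

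\begin{theo}\label{th1}
Let $\beta>0$ and $\theta=\sqrt{2\beta}$.

\noindent
1) There is a diffusion $BES(0,\beta\!\downarrow)$ on $\R_+$, with laws $(P^\beta_x;x\ge0)$, which reflects instantaneously at $0$ and has on $(0,\infty)$ the generator
$$\frac12\frac{d^2}{dx^2}+b(x)\frac{d}{dx},\qquad b(x)=\frac1{2x}+\theta\,\frac{K_0'}{K_0}(\theta x).$$
2) Its local time $(l_t)$ at $0$ can be normalized so that the It\^o measure is
\begin{equation}\label{ito}
n=\int_0^\infty \frac{dv}{v}\,e^{-\beta v}\,\Pi_0^v .
\end{equation}
In other words, $n(T_0\in dv)=e^{-\beta v}dv/v$, and an excursion of lifetime $v$ is a two-dimensional Bessel bridge of length $v$.

\noindent
3) For $x>0$ and $t\geq 0$,
\begin{equation}\label{ac}
E_x^\beta[F;\,t<T_0]=E_x\Big[F\,e^{-\beta t}\,\frac{K_0(\theta R_t)}{K_0(\theta x)}\Big].
\end{equation}
\end{theo}

With this normalization, let $\tau_u=\inf\{t;l_t>u\}$, and let $\cR_{\tau_u}$ be generated by $(R,l)$ stopped at $\tau_u$.

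\begin{theo}\label{th2}
Let $\beta,\gamma>0$, and put
$$\psi=\log\Big(1+\frac\gamma\beta\Big),\qquad
\varphi(x)=\frac{K_0(\sqrt{2(\beta+\gamma)}\,x)}{K_0(\sqrt{2\beta}\,x)}\quad(x>0),\qquad\varphi(0)=1.$$
Then, for all $x,t,u\ge0$,
\begin{align}
P_x^{\beta+\gamma}|_{\cR_t}&=\frac{\varphi(R_t)}{\varphi(x)}\,e^{\psi l_t-\gamma t}\cdot P_x^\beta|_{\cR_t},\label{act}\\
P_x^{\beta+\gamma}|_{\cR_{\tau_u}}&=\frac{1}{\varphi(x)}\,e^{\psi u-\gamma\tau_u}\cdot P_x^\beta|_{\cR_{\tau_u}}.\label{actau}
\end{align}
\end{theo}

\begin{cor}\label{cor}
Under $P_0^\beta$, the inverse local time $(\tau_u;u\ge0)$ is a Gamma process with parameter $\beta$: it is a subordinator, and
$$E_0^\beta[e^{-\gamma\tau_u}]=(1+\gamma/\beta)^{-u},\qquad\gamma\ge0 .$$
\end{cor}

\section{Occupation measures and Bessel bridges}
Besides \eqref{g}, we use three standard facts about $K_0$: it solves $K_0''+K_0'/z=K_0$, it is of order $\log(1/z)$ at $0$, and it decays exponentially at infinity. The probabilistic tools are basic stochastic calculus and It\^o's theorem, which we now recall.

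\para{(3.a) Markov measures on excursions.}
Let $\cE$ be the set of paths with $0<T_0<\infty$ that remain at $0$ after $T_0$; the starting point is arbitrary. We only consider measures $\mu$ on $\cE$ with $\mu(T_0>t)<\infty$ for all $t>0$. Such a measure is determined by its values on the sets
\begin{equation}\label{cyl}
\{R_{t_1}\in B_1,\dots,R_{t_k}\in B_k\},\qquad 0<t_1<\dots<t_k,\quad B_i\subset(0,\infty).
\end{equation}
Indeed, they form a generating $\pi$-system, and $\{R_t>0\}$ increases to $\cE$ as $t\downarrow0$.

Functions on $(0,\infty)$ are given the value $0$ at $0$ in what follows (except $\varphi$). Let $(Q_r)$ be a sub-Markov semigroup on $(0,\infty)$. We call $\mu$ {\it $Q$-Markov} if
$$\mu[F\,f(R_{t+r})]=\mu[F\,Q_rf(R_t)]\qquad(t,r>0,\ f\ge0).$$
Its {\it occupation measure} is the measure $m(f)=\int_0^\infty\mu[f(R_t)]\,dt$ on $(0,\infty)$.

\vspace{.2cm}\noindent
{\bf It\^o's theorem} (\cite{I}; \cite[VI.47--48]{RW}). {\it Consider a recurrent diffusion on $\R_+$, instantaneously reflecting at $0$, with a local time at $0$. Its excursions $(e_r)$ from $0$, indexed by local time, form a Poisson point process on $\cE$, independent of the path stopped at $T_0$. The characteristic measure $n$ does not depend on the starting point, and is $Q$-Markov for the semigroup $Q$ of the diffusion killed at $T_0$.}

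\begin{lem}\label{uniq}
If two $Q$-Markov measures have the same occupation measure $m$, and $m$ is finite on compact subsets of $(0,\infty)$, then they are equal.
\end{lem}
{\bf Proof:} For either measure $\mu$, put $\eta_t(f)=\mu[f(R_t)]$. Then $\eta_{t+r}=\eta_tQ_r$, and integration in $t$ gives
$$\int_r^\infty\eta_t(f)\,dt=m(Q_rf).$$
Let $f$ be the indicator of a compact subinterval of $(0,\infty)$ with rational ends. The left side is at most $m(f)<\infty$, and the right side is the same for both measures. Differentiating in $r$ for these countably many $f$, we see that the two measures have the same $\eta_t$ for almost every $t$. Since $\eta_{t+r}=\eta_tQ_r$, this holds for every $t>0$. By the Markov property, they agree on the sets \eqref{cyl}. $\Box$

\para{(3.b) Proof of Theorem \ref{th1}, 1).}
Put
$$w(x)=xg(x)^2,\qquad s(x)=\int_0^x\frac{2\,dy}{w(y)},\qquad\sigma=s'\circ s^{-1}.$$
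The function $w$ is of order $x\log^2x$ at $0$ and tends to $0$ at infinity. So $w$ and $1/w$ are integrable at $0$, and $s$ is a homeomorphism of $\R_+$. The substitution $y=s(x)$ gives
\begin{equation}\label{subst}
2\int_0^\infty f(s^{-1}(y))\,\sigma(y)^{-2}\,dy=\int_0^\infty f(x)\,w(x)\,dx,\qquad f\geq0 .
\end{equation}
In particular, $\sigma^{-2}$ is locally integrable on $\R_+$.

Let $Y=s(x)+B+L$ be a reflecting Brownian motion, where $B$ is a Brownian motion and the local time $L$ increases only when $Y=0$. The additive functional $A_u=\int_0^u\sigma(Y_r)^{-2}dr$ is finite by the occupation density formula. It is continuous and strictly increasing, and $A_\infty=\infty$ by recurrence. Let $C$ be its inverse, and set
$$R_t=s^{-1}(Y_{C_t}),\qquad l_t=L_{C_t}.$$
Such a time change preserves the strong Markov property \cite[V.47]{RW}, so $R$ is a diffusion; we define $P_x^\beta$ as its law. Like $Y$, it is recurrent, reaches $0$ and spends no time there, so the reflection is instantaneous. The process $l$ is a local time of $R$ at $0$.

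Since $C_t=\int_0^ts'(R_r)^2dr$, we have $B_{C_t}=\int_0^ts'(R_r)\,dW_r$ for a Brownian motion $W$. Moreover,
$$-\frac{s''}{2s'}=\frac{w'}{2w}=\frac1{2x}+\frac{g'}g=b .$$
It\^o's formula for $s^{-1}$ therefore gives
\begin{equation}\label{sde}
dR_t=dW_t+b(R_t)\,dt,\qquad t<T_0,
\end{equation}
which identifies the generator. $\Box$

\para{(3.c) Proof of Theorem \ref{th1}, 3).}
Under $P_x$, we have $dR=dW+dt/(2R)$ for a Brownian motion $W$. As $\frac12g''+\frac1{2x}g'=\beta g$, the process $D_t=e^{-\beta t}g(R_t)/g(x)$ satisfies $dD=D\,(g'/g)(R)\,dW$.

Let $S_k$ be the exit time from an interval $(1/k,k)$ containing $x$. Stopped at $S_k$, $D$ is a bounded martingale. By Girsanov's theorem, $R$ solves \eqref{sde} up to $S_k$ under $D_{S_k}\cdot P_x$. Since $b$ is Lipschitz on $[1/k,k]$, the stopped solution is unique in law. Hence
$$E^\beta_x[F;\,t<S_k]=E_x[FD_t;\,t<S_k].$$
Let $k\to\infty$. Then $S_k\uparrow T_0$, which is infinite under $P_x$, and \eqref{ac} follows. $\Box$

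\para{(3.d) Proof of Theorem \ref{th1}, 2) and of Corollary \ref{cor}.}
For $x\ge0$, define a measure on $\cE$ by
\begin{equation}\label{N}
N_x^\beta=\int_0^\infty dv\,e^{-\beta v}p_v(x)\,\Pi_x^v .
\end{equation}
Since $p_v(0)=1/v$, we must show that $n=N_0^\beta$. We check the hypotheses of Lemma \ref{uniq} for the semigroup $Q$ of $BES(0,\beta\!\downarrow)$ killed at $T_0$.

\vspace{.2cm}\noindent
{\it The measure $N_0^\beta$.} By \eqref{bridge} and \eqref{g}, for $x\geq0$ and $t>0$,
\begin{equation}\label{key}
N_x^\beta[F;\,t<T_0]=E_x\Big[F\int_t^\infty e^{-\beta v}p_{v-t}(R_t)\,dv\Big]=E_x[F\,e^{-\beta t}g(R_t)].
\end{equation}
Formula \eqref{ac} says that $g(y)\,Q_rf(y)=e^{-\beta r}E_y[(gf)(R_r)]$. So \eqref{key} and the Markov property under $P_0$ yield
$$N_0^\beta[F\,f(R_{t+r})]=E_0[F\,e^{-\beta t}g(R_t)\,Q_rf(R_t)]=N_0^\beta[F\,Q_rf(R_t)].$$
Thus $N_0^\beta$ is $Q$-Markov. By \eqref{key} and \eqref{marg}, its occupation measure is
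$$\Big(\int_0^\infty e^{-\beta t}p_t(y)\,dt\Big)\,g(y)\,y\,dy=w(y)\,dy .$$

\noindent
{\it The measure $n$.} It is $Q$-Markov by It\^o's theorem. Let $f\ge0$ be continuous with compact support in $(0,\infty)$, and let $h=(f\circ s^{-1})\,\sigma^{-2}$. Take $Y_0=0$ and $\rho=\inf\{u;L_u>1\}$. Summing over the excursions and undoing the time change, we get
$$\int_0^\infty n[f(R_t)]\,dt=E_0^\beta\int_0^{\tau_1}f(R_t)\,dt={\mathbb E}\int_0^\rho h(Y_u)\,du=2\int_0^\infty h(y)\,dy .$$
For the last equality, put $H(y)=2\int_0^\infty(y\wedge z)h(z)\,dz$. Both $H$ and $H'$ are bounded, $H(0)=0$, $H'(0)=2\int h$ and $H''=-2h$. So $H(Y_u)-H'(0)L_u+\int_0^uh(Y_r)dr$ is a martingale; stop it at $u\wedge\rho$ and let $u\to\infty$. By \eqref{subst}, the occupation measure of $n$ is also $w(y)\,dy$.

\vspace{.2cm}
Lemma \ref{uniq} now gives $n=N_0^\beta$, which is \eqref{ito}.

As no time is spent at $0$, we have $\tau_u=\sum_{r\le u}T_0(e_r)$ under $P_0^\beta$. This is a subordinator with Laplace exponent
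\begin{equation}\label{frul}
n[1-e^{-\gamma T_0}]=\int_0^\infty(1-e^{-\gamma v})\,e^{-\beta v}\,\frac{dv}v=\log\Big(1+\frac\gamma\beta\Big),
\end{equation}
and Corollary \ref{cor} is proved. $\Box$

\para{(3.e) Proof of Theorem \ref{th2}.}
The pair $(R,l)$ stopped at $\tau_u$ is assembled, by a rule that does not involve $\beta$, from two independent pieces: the path stopped at $T_0$, and the excursions $(e_r;r\le u)$.\footnote{One version of $l$ serves for all $\beta$. By \eqref{ito} and the law of large numbers for Poisson processes, $l_t$ is a.s.\ the limit of $1/k$ times the number of excursions longer than $e^{-k}$ completed by time $t$.} We compare the laws of each piece using
\begin{equation}\label{tilt}
N_x^{\beta+\gamma}=e^{-\gamma T_0}\cdot N_x^\beta ,
\end{equation}
which is clear from \eqref{N}.

For $x>0$, formulas \eqref{ac} and \eqref{key}, applied to the sets \eqref{cyl}, show that
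\begin{equation}\label{first}
\mbox{under $P_x^\beta$, the path stopped at $T_0$ has law $N_x^\beta/g(x)$.}
\end{equation}
Passing from $\beta$ to $\beta+\gamma$ thus multiplies the law of the first piece by $e^{-\gamma T_0}/\varphi(x)$. This is also true for $x=0$, where $T_0=0$.

For the second piece, let $f\ge0$ be measurable on $[0,u]\times\cE$, and write
$$1-e^{-f-\gamma T_0}=(1-e^{-\gamma T_0})+e^{-\gamma T_0}(1-e^{-f}).$$
The exponential formula for Poisson processes, with \eqref{frul} and \eqref{tilt}, gives
$$E_x^\beta\Big[e^{-\sum_{r\le u}(f(r,e_r)+\gamma T_0(e_r))}\Big]=e^{-\psi u}\,E_x^{\beta+\gamma}\Big[e^{-\sum_{r\le u}f(r,e_r)}\Big].$$
So the law of the second piece is multiplied by $\exp(\psi u-\gamma\sum_{r\le u}T_0(e_r))$. Since $\tau_u=T_0+\sum_{r\le u}T_0(e_r)$, the product of the two densities is the one in \eqref{actau}.

Taking total masses in \eqref{actau}, we have $E_y^\beta[e^{\psi a-\gamma\tau_a}]=\varphi(y)$ for all $y,a\ge0$. On $\{l_t<u\}$, $\tau_u-t$ is the inverse local time, at level $a=u-l_t$, of the path shifted by $t$. Hence \eqref{actau} and the Markov property at $t$ give
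\begin{align*}
\varphi(x)\,E_x^{\beta+\gamma}[F;\,l_t<u]&=E_x^\beta[F\,e^{\psi u-\gamma\tau_u};\,l_t<u]\\
&=E_x^\beta[F\,\varphi(R_t)\,e^{\psi l_t-\gamma t};\,l_t<u].
\end{align*}
Letting $u\to\infty$, we obtain \eqref{act}. $\Box$

\section{Some complements}
\subsection{The hitting time of $0$}
For $x>0$, \eqref{first} contains the generalized inverse Gaussian law noted in \cite{DY}:
$$P_x^\beta(T_0\in dv)=\frac1{2K_0(\theta x)}\exp\Big(-\frac{x^2}{2v}-\beta v\Big)\frac{dv}v,\qquad E_x^\beta[e^{-\gamma T_0}]=\varphi(x).$$

\subsection{The case $0<\alpha<1$}
Let $0<\alpha<1$, $\beta\ge0$ and $c_\alpha=2^\alpha\Gamma(1+\alpha)$. Now take for $P_x$ and $\Pi_x^v$ the laws of the Bessel process of dimension $2+2\alpha$ and of its bridges, and put $p_t(x)=t^{-1-\alpha}e^{-x^2/2t}$. The point $0$ is still polar, \eqref{bridge} still holds, and \eqref{marg} becomes
$$P_0(R_t\in dy)=c_\alpha^{-1}p_t(y)\,y^{1+2\alpha}dy$$
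(see \cite[XI.1, XI.3]{RY}). The function $g=\int_0^\infty e^{-\beta t}p_t\,dt$ is
$$g(x)=2(\theta/x)^\alpha K_\alpha(\theta x)\quad(\beta>0),\qquad g(x)=2^\alpha\Gamma(\alpha)\,x^{-2\alpha}\quad(\beta=0),$$
and it solves $\frac12g''+\frac{1+2\alpha}{2x}g'=\beta g$. Set
$$w(x)=x^{1+2\alpha}g(x)^2,\qquad b=\frac{w'}{2w}=\frac{1+2\alpha}{2x}+\frac{g'}g .$$
Then $w$ is at most a constant times $x^{1-2\alpha}$, and is of that order at $0$. So $w$ and $1/w$ are integrable at $0$, and $s(\infty)=\infty$.

These are the only properties used in {\bf (3.b)}--{\bf (3.d)}. The one change is that the occupation measure of $N_0^\beta$ is now $c_\alpha^{-1}w(y)\,dy$. The reflecting diffusion with drift $b$ therefore has It\^o measure
$$n=c_\alpha N_0^\beta=2^\alpha\Gamma(1+\alpha)\int_0^\infty\frac{dv}{v^{1+\alpha}}\,e^{-\beta v}\,\Pi_0^v,$$
and its inverse local time has Laplace exponent
$$\psi=n[1-e^{-\gamma T_0}]=\frac{2^\alpha\pi}{\sin\pi\alpha}\,\big((\beta+\gamma)^\alpha-\beta^\alpha\big).$$
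For $\beta=0$ we have $b(x)=(1-2\alpha)/(2x)$. The diffusion is then the Bessel process of dimension $2-2\alpha$, and we recover the results of \cite{MO} and \cite{BY} mentioned in {\bf (1.b)}.

Finally, {\bf (3.e)} proves \eqref{act} with this $\psi$, and with $\varphi$ the ratio of the functions $g$ for the parameters $\beta+\gamma$ and $\beta$. Applied between the parameters $0$ and $\beta$, it gives the density
$$\frac{\hat K_\alpha(\theta R_t)}{\hat K_\alpha(\theta x)}\exp\Big(\frac{\pi}{\sin\pi\alpha}(2\beta)^\alpha l_t-\beta t\Big),\qquad\hat K_\alpha(z)=z^\alpha K_\alpha(z),$$
by which \cite{DY} defines $BES(-\alpha,\beta\!\downarrow)$. So our diffusion is that process, with the same normalization of local time.

\end{document}
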